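# Filtering hidden Pitman–Yor measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to learn, from samples collected at discrete times, a random probability measure that evolves as the two-parameter Fleming–Viot diffusion, whose stationary law is the Pitman–Yor process. For discount parameter $\alpha=0$, Papaspiliopoulos, Ruggiero and Spanò showed that the filtering distributions are finite mixtures of Dirichlet processes. We extend their propagation formula to the whole range $0\le\alpha<1$, $\theta>-\alpha$. It holds with the same death process once the multiplicities of the observed values are shifted by $\alpha$. The filtering distributions are countable mixtures of Pitman–Yor posteriors, and we give an exact recursion for them. We then show that "countable" cannot be improved to "finite": for $\alpha>0$, no nonconstant diffusion with Pitman–Yor stationary law has a finite filter. Finite mixtures are recovered for a Markov chain that has the same ranked masses as the diffusion and relabels some of its atoms.

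## 1 Introduction

### 1.1 Hidden Pitman–Yor measures

A hidden Markov measure is an unobserved measure-valued Markov process $X_t$, the *signal*, from which conditionally independent samples are drawn at times $t_0<t_1<\cdots$. The *filtering distributions* are the laws of $X_{t_n}$ given the samples collected up to $t_n$. Papaspiliopoulos, Ruggiero and Spanò (2014, 2016), henceforth PRS, computed them for the Fleming–Viot (FV) diffusion with Dirichlet stationary law. Their main theorem says that a Dirichlet posterior propagates in time to a finite mixture of Dirichlet posteriors, with weights given by a death process.

Later work obtained predictive and smoothing distributions for the same signal (Ascolani, Lijoi and Ruggiero, 2021, 2023) and filters for other finite dimensional signals (Boetti and Ruggiero, 2024; Judd and Spanò, 2026). For the Pitman–Yor prior, the results we know of concern only the ranked masses, which follow the diffusion of Petrov (2009). Griffiths, Ruggiero, Spanò and Zhou (2021) found its dual. Dalla Pria, Ruggiero and Spanò (2025), in the work closest to ours, derived its filter from unlabelled partitions. Such data do not record whether a value seen at one time is seen again later, so their result does not contain that of PRS.

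The labelled diffusion was constructed by Forman, Rizzolo, Shi and Winkel (2022) and Shi and Winkel (2020). Its atoms drift towards zero and are absorbed there, so the integer moments on which the duality of PRS rests no longer satisfy closed equations.

In this paper we filter this diffusion from labelled data, for all values of the parameters. Theorem 3.2 is a finite propagation formula which contains the theorem of PRS and the unlabelled prediction step as special cases. Theorem 3.4 and Proposition 3.5 deduce the filter from it.

One would then like a Pitman–Yor diffusion whose filters are *finite* mixtures. Theorem 4.2 shows that there is none, and gives a converse to the theorem of PRS. Theorem 4.3 shows that finite mixtures are available in discrete time.

### 1.2 Notations

The type space is $\mathcal Y=[0,1]$ and $P_0$ is the uniform law. The results of Section 3 transfer to any nonatomic law on a Polish space by a Borel isomorphism. For a measure $z$ we write $z(y)=z(\{y\})$ and $|z|=z(\mathcal Y)$. Vectors are in boldface, $|\mathbf m|=\sum_i m_i$, $\mathbf e_i$ is the $i$th unit vector and $\mathbb N=\{1,2,\dots\}$. Rising and falling factorials are $(a)_n$ and $a_{[n]}$, and $\binom an=a_{[n]}/n!$ for real $a$. We use Vandermonde's identity in the form
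$$
\frac{(m+a)_n}{n!}=\sum_{l=0}^n\binom ml\frac{(l+a)_{n-l}}{(n-l)!}.\tag{1}
$$

## 2 Computable filtering and duality

Let $P_t$ be the transition kernel of the signal. The *prediction operator* is $\psi_t(\nu)=\int\nu(dx)P_t(x,\cdot)$. The *update* $\phi_v(\nu)$ is the conditional law of $x$ given $v$ under $\nu(dx)x(dv)$. The filter is obtained from the prior by applying $\phi_v$ for each observation $v$, and $\psi_{t_n-t_{n-1}}$ between sampling times.

Following Papaspiliopoulos and Ruggiero (2014), we compute $\psi_t$ through a dual death process. Put $\lambda_N=\frac12N(\theta+N-1)^+$, and let the process jump from $\mathbf m$ to $\mathbf m-\mathbf e_j$ at rate $\lambda_{|\mathbf m|}m_j/|\mathbf m|$. Its holding times depend only on $|\mathbf m|$, so summing over the possible orders of the jumps gives
$$
p_{\mathbf m,\mathbf m-\mathbf i}(t)=d_{|\mathbf m|,|\mathbf m|-|\mathbf i|}(t)\binom{|\mathbf m|}{|\mathbf i|}^{-1}\prod_j\binom{m_j}{i_j}.\tag{2}
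$$
Here
$$
d_{N,N-i}(t)=\Big(\prod_{h=0}^{i-1}\lambda_{N-h}\Big)\sum_{k=0}^i\frac{e^{-\lambda_{N-k}t}}{\prod_{0\le h\le i,\,h\ne k}(\lambda_{N-h}-\lambda_{N-k})},
$$
except that $d_{N,0}=0$ when $\theta\le0$ and $N\ge1$. These formulae do not require the $m_j$ to be integers.

Let $\mathrm{DP}(\beta)$ be the law of the Dirichlet process with parameter measure $\beta$. For the FV diffusion and integer multiplicities, PRS proved that
$$
\psi_t\Big(\mathrm{DP}\big(\theta P_0+\textstyle\sum_i m_i\delta_{y_i}\big)\Big)=\displaystyle\sum_{\mathbf 0\le\mathbf n\le\mathbf m}p_{\mathbf m,\mathbf n}(t)\,\mathrm{DP}\big(\theta P_0+\textstyle\sum_i n_i\delta_{y_i}\big).\tag{3}
$$

## 3 Filtering two-parameter Fleming–Viot processes

Throughout this section $0<\alpha<1$ and $\theta>-\alpha$.

### 3.1 The static model: Pitman–Yor process

The law $\Pi=\mathrm{PY}(\alpha,\theta)$ is that of a discrete measure whose ranked masses have the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\theta)$ and whose locations are independent draws from $P_0$. A size-biased atom has $\mathrm{Beta}(1-\alpha,\theta+\alpha)$ mass, and the normalised remainder is an independent $\mathrm{PY}(\alpha,\theta+\alpha)$. See Pitman and Yor (1997).

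A *configuration* $(\mathbf m,\mathbf y)$ consists of real multiplicities $m_1,\dots,m_k>\alpha$ and symbols $y_i\in\mathcal Y\cup\{*\}$, those in $\mathcal Y$ being distinct. Entry $i$ is *labelled* if $y_i\in\mathcal Y$, and *anonymous* otherwise. Entries whose multiplicity becomes zero are deleted. Let $\Pi_{\mathbf m,\mathbf y}$ be the law of
$$
\sum_{i=1}^kW_i\delta_{y_i}+W_0\tilde x,\qquad (W_1,\dots,W_k,W_0)\sim\mathrm{Dir}(m_1-\alpha,\dots,m_k-\alpha,\theta+k\alpha),
$$
where $\tilde x\sim\mathrm{PY}(\alpha,\theta+k\alpha)$ is independent and each star is replaced by an independent draw from $P_0$. The empty configuration gives $\Pi$. For integer $\mathbf m$, this is the posterior given a sample with these multiplicities (Pitman, 1996), the anonymous values being unrecorded. We then call it a *Pitman–Yor posterior*.

Let $S$ be the set of labelled entries, and let $\mathbf y^T$ be $\mathbf y$ with the labels outside $T$ replaced by stars. We define a signed measure $\bar\Pi_{\mathbf m,\mathbf y}$ by the first of the following equivalent relations:
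$$
\bar\Pi_{\mathbf m,\mathbf y}=\sum_{T\subset S}(-1)^{|S\setminus T|}\,\Pi_{\mathbf m,\mathbf y^T},\qquad \Pi_{\mathbf m,\mathbf y}=\sum_{T\subset S}\bar\Pi_{\mathbf m,\mathbf y^T}.\tag{4}
$$

The description of a size-biased atom gives two properties.

*Conjugacy.* Let $\mathbf y^{i,v}$ be $\mathbf y$ with $y_i$ replaced by $v$. Then
$$
\begin{aligned}
\Pi_{\mathbf m,\mathbf y}(dx)\,x(dv)={}&\sum_{i\in S}\delta_{y_i}(dv)\frac{m_i-\alpha}{\theta+|\mathbf m|}\Pi_{\mathbf m+\mathbf e_i,\mathbf y}(dx)\\
&+P_0(dv)\Big[\sum_{i\notin S}\frac{m_i-\alpha}{\theta+|\mathbf m|}\Pi_{\mathbf m+\mathbf e_i,\mathbf y^{i,v}}+\frac{\theta+k\alpha}{\theta+|\mathbf m|}\Pi_{(\mathbf m,1),(\mathbf y,v)}\Big](dx),
\end{aligned}\tag{5}
$$
where the last ratio is $1$ if $k=0$.

*Projection.* Suppose $S=\{1,\dots,s\}$. Project $x$ to $(w,x')$, where $w_i=x(y_i)$ for $i\le s$ and $x'$ lists the other masses in decreasing order. Let $\Omega_s$ be the space of such pairs with total at most one, which is compact in the product topology. If the anonymous multiplicities are integers, put
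$$
g_{\mathbf m}=\prod_{i\le s}w_i^{m_i}\sum_{j_{s+1},\dots,j_k\ \mathrm{distinct}}\ \prod_{i>s}(x'_{j_i})^{m_i}.
$$
On probability measures, the sum is a polynomial in $1-|w|$ and the power sums $\sum_j(x_j')^n$, $n\ge2$. This extends $g_{\mathbf m}$ continuously to $\Omega_s$.

Let $\mu_0=\mathrm{PD}(\alpha,\theta)$. For $s\ge1$, let $\mu_s$ be the $\sigma$-finite measure under which $w$ has density
$$
\frac{\Gamma(\theta+1)\prod_{j=1}^{s-1}(\theta+j\alpha)}{\Gamma(1-\alpha)^s\,\Gamma(\theta+s\alpha)}\,(1-|w|)^{\theta+s\alpha-1}\prod_{i\le s}w_i^{-1-\alpha}
$$
and $x'/(1-|w|)$ is an independent $\mathrm{PD}(\alpha,\theta+s\alpha)$. Summing over the choice of one further atom turns $\mu_s$ into $\mu_{s+1}$. Hence the projection of $\Pi_{\mathbf m,\mathbf y}$ is $h_{\mathbf m}\mu_s$, where $h_{\mathbf m}=g_{\mathbf m}/M(\mathbf m)$, $M(\emptyset)=1$ and
$$
M(\mathbf m)=\mu_s(g_{\mathbf m})=\frac{\Gamma(\theta+1)\prod_{j=1}^{k-1}(\theta+j\alpha)}{\Gamma(\theta+|\mathbf m|)}\prod_{i=1}^k\frac{\Gamma(m_i-\alpha)}{\Gamma(1-\alpha)}.\tag{6}
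$$

### 3.2 The signal: two-parameter Fleming–Viot process

The signal is built from a Markov process $Z_t$ on finite atomic measures, due to Forman et al. (2022) for $\theta\ge0$ and to Shi and Winkel (2020) for $\theta<0$. See also Forman, Pal, Rizzolo and Winkel (2023). We slow their clock by a factor $4$ to match PRS, and use the following facts.

**(P1)** Atoms do not move. Their masses are continuous and follow $d\zeta=-\frac\alpha2dt+\sqrt\zeta\,dB$ until absorbed at zero. The evolution of the masses does not depend on the locations. The countably many atoms born after time zero are placed at independent draws from $P_0$.

**(P2)** The total mass satisfies $d|Z|=\frac\theta2dt+\sqrt{|Z|}\,dB$ until it hits zero.

**(P3)** Let $\theta\ge0$ and $\tau=t/2$. Let $H_a$ denote a $\mathrm{PY}(\alpha,a)$ measure multiplied by an independent gamma variable of shape $a$ and scale $\tau$, with $H_0=0$. Then $Z_t$ is the sum of $H_\theta$ and of independent contributions from the initial atoms. For an atom of mass $b$, draw $K\sim\mathrm{Poisson}(b/\tau)$. If $K=0$ it contributes nothing. Otherwise it contributes one atom, whose mass is gamma with shape $K-\alpha$ and scale $\tau$, and an independent copy of $H_\alpha$. Only that one atom can lie at the initial location.

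**(P4)** Let $\theta<0$. The largest atom evolves as $\zeta$ and, independently, the rest evolves as the process with parameters $(\alpha,\theta+\alpha)$. When that atom is absorbed the procedure is repeated, until the total mass reaches zero.

By (P1), (P2) and Scheffé's lemma, $Z$ is continuous in total variation. The signal is
$$
X_t=Z_{\varrho(t)}/|Z_{\varrho(t)}|,\qquad \int_0^{\varrho(t)}|Z_u|^{-1}du=t.
$$
It is a diffusion with stationary law $\Pi$, and its ranked masses follow Petrov's diffusion.

### 3.3 Duality and propagation

Call a configuration *admissible* if its labelled multiplicities lie in $\alpha+\mathbb N$ and its anonymous multiplicities are integers. The shift is suggested by the fact that $\zeta^{1+\alpha}$ is a martingale. Let $G(\mathbf m)$ be the finite set of admissible $\mathbf n$ such that $\mathbf m-\mathbf n$ has nonnegative integer entries, where anonymous entries of $\mathbf n$ may be zero.

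For admissible $\mathbf m$ with $k$ entries and $N=|\mathbf m|$, put
$$
\mathcal Bg_{\mathbf m}=\frac12\sum_{i=1}^k\gamma_i\,g_{\mathbf m-\mathbf e_i},\qquad \mathcal Ag_{\mathbf m}=\mathcal Bg_{\mathbf m}-\frac12N(\theta+N-1)g_{\mathbf m}.\tag{7}
$$
Here $\gamma_i=\theta+(k-1)\alpha$ if $i$ is an anonymous singleton, and $\gamma_i=m_i(m_i-1-\alpha)$ otherwise. Since $\gamma_i=0$ when $m_i=1+\alpha$, only admissible vectors appear. Without labelled entries, (7) is the generator formula of Petrov (2009).

**Lemma 3.1.** *For admissible $\mathbf m$, we have $P_th_{\mathbf m}=e^{t\mathcal A}h_{\mathbf m}=\sum_{\mathbf n\in G(\mathbf m)}p_{\mathbf m,\mathbf n}(t)h_{\mathbf n}$.*

*Proof.* Regard $g=g_{\mathbf m}$ as a function on finite measures, homogeneous of degree $N$. By Lemma A.1 in the Appendix, $g(Z_t)$ has drift $\mathcal Bg(Z_t)$. We have $|z|g=\sum_ig_{\mathbf m+\mathbf e_i}+g_{(\mathbf m,1)}$, and we claim that
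$$
2\mathcal B(|z|g)-2|z|\mathcal Bg=(2N+\theta)g.
$$
Indeed, raising one entry commutes with lowering another, so only multiples of $g$ remain. An entry that is not an anonymous singleton contributes $(m_i+1)(m_i-\alpha)-m_i(m_i-1-\alpha)=2m_i-\alpha$. An anonymous singleton contributes $2(1-\alpha)+\alpha=2-\alpha$, because its coefficient $\gamma_i$ grows by $\alpha$ when an entry is appended. The appended entry contributes $\theta+k\alpha$. These terms add up to $2N+\theta$.

The covariation of $g(Z)$ and $|Z|$ is therefore $Ng(Z)\,dt$. By (P2) and Itô's formula, $g(Z)/|Z|^N$ has drift
$$
\frac{\mathcal Bg(Z)}{|Z|^N}+\Big(-\frac{N\theta}2+\frac{N(N+1)}2-N^2\Big)\frac{g(Z)}{|Z|^{N+1}}=\frac1{|Z|}\,\mathcal Ag\Big(\frac Z{|Z|}\Big).
$$
After the time change, $g(X_t)-\int_0^t\mathcal Ag(X_u)du$ is a local martingale bounded on bounded intervals, hence a martingale. By (6),
$$
\mathcal Ah_{\mathbf m}=\lambda_N\Big(\sum_{i:\,\mathbf m-\mathbf e_i\in G(\mathbf m)}\frac{m_i}N\,h_{\mathbf m-\mathbf e_i}-h_{\mathbf m}\Big),
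$$
both sides being zero if $N\le1$. These are the rates of the death process of Section 2, killed when a labelled entry reaches $\alpha$. Solving the resulting finite linear system gives the claim. ∎

The following theorem is the two-parameter form of (3).

**Theorem 3.2.** *Let $(\mathbf m,\mathbf y)$ be admissible and let $p_{\mathbf m,\mathbf n}(t)$ be as in (2). Then*
$$
\psi_t(\bar\Pi_{\mathbf m,\mathbf y})=\sum_{\mathbf n\in G(\mathbf m)}p_{\mathbf m,\mathbf n}(t)\,\bar\Pi_{\mathbf n,\mathbf y}.\tag{8}
$$
*Moreover, the restriction of $\psi_t(\Pi_{\mathbf m,\mathbf y})$ to $\{x:x(y_i)>0\text{ for all }i\in S\}$ is $\sum_{\mathbf n\in G(\mathbf m)}p_{\mathbf m,\mathbf n}(t)\Pi_{\mathbf n,\mathbf y}$.*

*Proof.* We begin with the second statement, taking $S=\{1,\dots,s\}$. By Lemma A.2, $\mathcal A$ is symmetric in $L^2(\mu_s)$ on the finite dimensional invariant space spanned by the admissible $g_{\mathbf l}$ with $|\mathbf l|\le N$, for any $N$. So is $e^{t\mathcal A}$. For admissible $\mathbf l$, Lemma 3.1 gives
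$$
\psi_t(\Pi_{\mathbf m,\mathbf y})(g_{\mathbf l})=\mu_s(h_{\mathbf m}P_tg_{\mathbf l})=\mu_s(g_{\mathbf l}P_th_{\mathbf m})=\sum_{\mathbf n\in G(\mathbf m)}p_{\mathbf m,\mathbf n}(t)\,\Pi_{\mathbf n,\mathbf y}(g_{\mathbf l}).
$$
The admissible $g_{\mathbf l}$ span $(w_1\cdots w_s)^{1+\alpha}$ times the algebra generated by the $w_i$ and the power sums of $x'$. This algebra is dense in $C(\Omega_s)$, so the $g_{\mathbf l}$ determine finite measures on $\{w_1\cdots w_s>0\}$. Thus the two measures in the second statement have the same projection. By (P1), under both of them the other locations are independent draws from $P_0$, independent of the projection. Hence they are equal.

Now run the signal from $\Pi_{\mathbf m,\mathbf y}$ and move the atoms at $y_i$, $i\in S\setminus T$, to independent draws from $P_0$. By (P1), this gives the signal started from $\Pi_{\mathbf m,\mathbf y^T}$. If atom $i$ has been absorbed by time $t$, the state at time $t$ does not depend on whether $i\in T$. In the alternating sum (4), only the event that all labelled atoms survive contributes, and (8) follows. ∎

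At $\alpha=0$ the admissible multiplicities are the integers, and summing (8) over $\mathbf y^T$ as in (4) gives exactly (3). When $S=\emptyset$, (8) is the prediction step of Dalla Pria et al. (2025).

### 3.4 The filter

An observed sample has integer multiplicities, so it is not admissible. The next lemma changes the fractional part of a multiplicity by adding a random number of latent observations.

**Lemma 3.3.** *Fix a configuration, an entry $i$ and $\varepsilon\in[0,1)$. Put $a=m_i-\alpha$ and $b=\theta+|\mathbf m|-a$, and let*
$$
\mathbb P(J=j)=\frac{(\varepsilon)_j}{j!}\,\frac{B(a+\varepsilon,b+j)}{B(a,b)},\qquad j\ge0,
$$
*where $B$ is the beta function. Starting from $\mathbf m+\varepsilon\mathbf e_i$, add $J$ units one at a time. Each unit joins an entry $l\ne i$ with weight $m_l-\alpha$, or opens a new anonymous entry with weight $\theta+k\alpha$, where $m_l$ and $k$ take their current values. If $\mathbf L$ is the result, then $\Pi_{\mathbf m,\mathbf y}=\mathbb E\,\Pi_{\mathbf L,\mathbf y}$, with $\mathbf y$ padded by stars.*

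*Proof.* We have $W_i\sim\mathrm{Beta}(a,b)$ and
$$
1=\sum_{j\ge0}\frac{(\varepsilon)_j}{j!}\,W_i^\varepsilon(1-W_i)^j.
$$
The $j$th term has mean $\mathbb P(J=j)$. Tilting by $W_i^\varepsilon$ adds $\varepsilon$ to $m_i$. Tilting by $(1-W_i)^j$ conditions on $j$ further draws missing atom $i$. As in (5), with the new values integrated out, these draws follow the stated urn scheme. ∎

Given $T\subset S$, apply the lemma to entries $1,\dots,k$ in turn, choosing each $\varepsilon$ so that the result is admissible for $\mathbf y^T$. Let $r^T(\mathbf m,\cdot)$ be the law of the final vector. It does not depend on the values of the labels.

**Theorem 3.4.** *Let $(\mathbf m,\mathbf y)$ be any configuration and let $t>0$.*

*(i) We have*
$$
\psi_t(\Pi_{\mathbf m,\mathbf y})=\sum_{T\subset S}\ \sum_{\mathbf l}r^T(\mathbf m,\mathbf l)\sum_{\mathbf n\in G(\mathbf l)}p_{\mathbf l,\mathbf n}(t)\,\bar\Pi_{\mathbf n,\mathbf y^T}.\tag{9}
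$$
*After expansion by (4), the absolute values of the coefficients sum to at most $3^{|S|}$. For $N\ge2$, those with $|\mathbf n|\ge N$ sum to at most $3^{|S|}\exp(N+|\theta|+1-\lambda_Nt/2)$.*

*(ii) The law $\psi_t(\Pi_{\mathbf m,\mathbf y})$ is a countable mixture, with nonnegative weights, of Pitman–Yor posteriors whose labels are among those of $\mathbf y$.*

*Proof.* (i) The weights in Lemma 3.3 do not depend on $\mathbf y$, so $\bar\Pi_{\mathbf m,\mathbf y^T}=\sum_{\mathbf l}r^T(\mathbf m,\mathbf l)\bar\Pi_{\mathbf l,\mathbf y^T}$. Insert this in (4) and apply (8). The bounds follow from $\sum_T2^{|T|}=3^{|S|}$ and Lemma A.3.

(ii) Let $\nu$ be any finite measure under which the atoms outside $y_1,\dots,y_s$ have independent $P_0$ locations, independent of the projection to $\Omega_s$. We claim that, for $u>0$, the restriction of $\psi_u(\nu)$ to $\{w_1\cdots w_s>0\}$ is a nonnegative combination of laws of admissible configurations.

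If $\mathbf l$ is admissible of fixed length, $|\mathbf l|\to\infty$ and $\mathbf l/|\mathbf l|$ converges, then $h_{\mathbf l}\mu_s$ converges weakly to a point mass. The points so obtained are dense in $\Omega_s$. The projection of $\nu$ is therefore a weak limit of finite nonnegative combinations of admissible $h_{\mathbf l}\mu_s$.

Propagate these combinations by the second statement of Theorem 3.2. Only finitely many admissible vectors have $|\mathbf n|\le N$, so by Lemma A.3 the resulting weights converge in $\ell^1$, along a subsequence, to some $c_{\mathbf n}\ge0$. Since $g_{\mathbf l}$ and $P_ug_{\mathbf l}$ are continuous on $\Omega_s$,
$$
\nu(P_ug_{\mathbf l})=\sum_{\mathbf n}c_{\mathbf n}\,\mu_s(h_{\mathbf n}g_{\mathbf l})
$$
for all admissible $\mathbf l$. The claim follows as in the proof of Theorem 3.2.

Now start the signal from $\Pi_{\mathbf m,\mathbf y}$, and consider the event that the labelled atoms alive at time $t$ are exactly those in $T$. Let $\sigma$ be the time at which the last atom in $S\setminus T$ is absorbed, with $\sigma=0$ if $T=S$. By (9), the survival probability of each labelled atom is continuous in time, so $\mathbb P(\sigma=t)=0$.

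Split $\{\sigma<t\}$ according to the first $j\ge0$ with $\sigma\le t(1-2^{-j})$. Apply the Markov property at that time, and then the claim to the labels in $T$. Summing over $j$ and $T$ gives a nonnegative mixture. Finally, Lemma 3.3 converts each of its components into a mixture with integer multiplicities. ∎

We can now state the filtering recursion.

**Proposition 3.5.** *Let $\mathscr F$ be the family of countable mixtures of Pitman–Yor posteriors whose labels lie in a finite set. Then $\mathscr F$ is closed under prediction and update. In particular, if $X_{t_0}\sim\Pi$, all filtering distributions lie in $\mathscr F$.*

*They are computed, as absolutely convergent series $\sum c_{\mathbf m,\mathbf y}\Pi_{\mathbf m,\mathbf y}$, by the following steps.*

1. *For prediction, replace each term by (9).*
2. *If a previously seen value $v$ is observed, discard the terms in which $v$ is not a label. In the others, where $y_i=v$, replace $\Pi_{\mathbf m,\mathbf y}$ by $\frac{m_i-\alpha}{\theta+|\mathbf m|}\Pi_{\mathbf m+\mathbf e_i,\mathbf y}$. Then normalise.*
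3. *If a new value $v$ is observed, replace $\Pi_{\mathbf m,\mathbf y}$ by the square bracket in (5). Then normalise.*

*Proof.* Prediction follows from Theorem 3.4 and linearity. For the update, let $D$ be the set of values already seen and sum (5) over the terms. This disintegrates the joint law of $(x,v)$ with respect to $P_0+\sum_{y\in D}\delta_y$. Since $P_0(D)=0$, steps 2 and 3 follow. Both preserve nonnegative weights and integer multiplicities. ∎

## 4 Finite filters

### 4.1 Diffusive signals

For the signal of Section 3, infinite series cannot be avoided by choosing a different countable family of components.

**Proposition 4.1.** *The laws $\psi_t(\Pi_{(1),(y)})$, $t>0$, are linearly independent. Hence they do not all lie in the linear span of a countable family of measures.*

*Proof.* Let $\mu$ be the $w$-marginal of $\mu_1$. The functions $w^{j+\alpha}$, $j\in\mathbb N$, span a dense subspace of $L^2(\mu)$. Let $f_j$ be their Gram–Schmidt orthonormalisation. Since $\mathcal A$ is symmetric and triangular on them, $P_tf_j=e^{-\lambda_{j+\alpha}t}f_j$. Hence
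$$
\psi_t(\Pi_{(1),(y)})(f_j)=\mu(wf_j)\,e^{-\lambda_{j+\alpha}t}.
$$
The function $w\in L^2(\mu)$ is not a finite combination of the $w^{j+\alpha}$, so $\mu(wf_j)\ne0$ for infinitely many $j$. A linear relation among times $t_1,\dots,t_r$ would give $\sum_ia_ie^{-\lambda t_i}=0$ along a sequence $\lambda\to\infty$, which forces every $a_i$ to vanish. ∎

Changing the diffusion does not help either. In the rest of this subsection, $\Pi$ is the law of any $x=\sum_jx_j\delta_{Y_j}$ with the following properties:

- the masses $x_1\ge x_2\ge\cdots>0$ sum to one, and their law has full support in $\Omega_0$;
- the $Y_j$ are independent draws from $P_0$, independent of the masses.

For integer $\mathbf m$, let $\Pi_{\mathbf m,\mathbf y}$ be the corresponding posterior, with starred values integrated against $P_0$, and let $M(\mathbf m)=\Pi(g_{\mathbf m})$ with all entries anonymous.

Say that a Markov signal with stationary law $\Pi$ has a *finite filter* if the following holds for all $t$ and $\mathbf m$. For almost every $\mathbf y\in\mathcal Y^k$, the law $\psi_t(\Pi_{\mathbf m,\mathbf y})$ is a finite linear combination of posteriors $\Pi_{\mathbf n,\mathbf y'}$, where $\mathbf y'$ consists of some entries of $\mathbf y$ and of stars. As in (3), the coefficients, multiplicities and selected positions do not depend on $\mathbf y$. The filter is *of death type* if, in addition, $|\mathbf n|\le|\mathbf m|$ in every term.

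**Theorem 4.2.** *Let $X$ be a stationary Markov process with marginal law $\Pi$, weakly continuous paths and a finite filter.*

*(a) If $\varepsilon^{-1}\sum_jx_j1\{x_j\le\varepsilon\}\to\infty$ almost surely as $\varepsilon\to0$, then $X$ is constant in time. This applies to every $\mathrm{PY}(\alpha,\theta)$ with $\alpha>0$.*

*(b) If the filter is of death type and $X$ is not constant, then $\Pi=\mathrm{DP}(\theta P_0)$ for some $\theta>0$, and $X$ is the FV diffusion of (3) run at a constant speed.*

*Proof.* The Pitman–Yor masses have full support by their stick-breaking representation. They satisfy the condition in (a) because $j^{1/\alpha}x_j$ has a positive finite limit (Pitman and Yor, 1997). We first describe the generator of the time reversal of $X$, and then prove the two statements.

*Step 1: the reversed semigroup.* Define $T_t$ on $L^2(\Pi)$ by $(T_t\Phi)\Pi=\psi_t(\Phi\Pi)$. This is the semigroup of the time reversal of $X$, and it is strongly continuous by path continuity. Let $L$ be its generator. For bounded measurable $F$, put
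$$
g_{\mathbf m,F}(x)=\sum_{j_1,\dots,j_k\ \mathrm{distinct}}F(Y_{j_1},\dots,Y_{j_k})\prod_ix_{j_i}^{m_i},
$$
so that $g_{\mathbf m,F}\Pi=M(\mathbf m)\int F(\mathbf y)\Pi_{\mathbf m,\mathbf y}P_0^k(d\mathbf y)$.

By hypothesis, $T_tg_{\mathbf m,F}$ is a finite combination of functions $g_{\mathbf n,F'}$, where $F'$ arises from $F$ by integrating out some variables and adding dummy ones. The maps $F\mapsto g_{\mathbf n,F'}$ therefore span a $T_t$-invariant space of countable dimension. Give it the topology of pointwise convergence in $F$ and apply Lemma A.4. It follows that $Lg_{\mathbf m,F}$ is a finite combination of the same kind, with $|\mathbf n|\le|\mathbf m|$ in case (b). It also follows that, for some nonzero polynomial $\chi_{\mathbf m}$,
$$
\chi_{\mathbf m}(L)\,g_{\mathbf m,F}=0\quad\text{for all }F.\tag{10}
$$

*Step 2: the form of $L$.* Put $\pi_n=\sum_jx_j^n$. Define signed measures $B_x$ and $\Gamma_x$ by
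$$
L\langle f,x\rangle=\langle f,B_x\rangle,\qquad L\langle F,x^{\otimes2}\rangle=\langle F,B_x\otimes x+x\otimes B_x+\Gamma_x\rangle.
$$
By Step 1, they have the form
$$
\begin{aligned}
B_x&=\sum_jx_jb(x_j)\delta_{Y_j}+b_0P_0,\\
\Gamma_x&=\sum_{i,j}\Gamma_{ij}\delta_{(Y_i,Y_j)}+\eta\Delta+\sum_jx_jr(x_j)(\delta_{Y_j}\otimes P_0+P_0\otimes\delta_{Y_j})+r_0P_0\otimes P_0,\\
\Gamma_{ij}&=\delta_{ij}x_ia(x_i)-x_ix_jc(x_i,x_j).
\end{aligned}
$$
Here $\Delta$ is the image of $P_0$ on the diagonal. The quantities $b_0,r_0,\eta$ lie in $\mathbb R[\pi_2,\pi_3,\dots]$, and $a,b,c,r$ are polynomials with coefficients in this ring.

For continuous $f$, the process $\langle f,\cdot\rangle$ along the reversed path is a continuous semimartingale. Hence $\Gamma_x$ is almost surely nonnegative definite. Testing it on $1_{\{Y_j\}}$, and on a centred function that vanishes at the atoms, gives $\Gamma_{jj}\ge0$ and $\eta\ge0$.

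By Itô's formula, $L\langle F,x^{\otimes n}\rangle$ is the sum of the terms obtained by replacing one factor $x$ by $B_x$, or a pair of factors by $\Gamma_x$. This holds first for products of continuous functions. Both sides integrate $F$ against finite signed measures, so it holds for all bounded measurable $F$.

Taking $F$ to be the indicator of the diagonal, we obtain, for polynomials $u$ with $u(0)=u'(0)=0$,
$$
L\sum_ju(x_j)=\tfrac12\eta\,u''(0)+\sum_j\big[\tfrac12\Gamma_{jj}u''(x_j)+x_jb(x_j)u'(x_j)\big].
$$
By stationarity the right side has mean zero, and this extends to $C^2$ functions by uniform approximation of $u''$. Choose $1_{[0,\varepsilon]}\le u''\le1_{[0,2\varepsilon]}$, so that $|u'|\le2\varepsilon$. Then
$$
\Pi\Big(\eta+\sum_j\Gamma_{jj}1\{x_j\le\varepsilon\}\Big)\le C\varepsilon.\tag{11}
$$
In particular $\eta=0$ almost surely.

If $F$ vanishes unless each coordinate equals some other coordinate, the remaining terms involving $P_0$ contribute nothing. So on the functions $g_{\mathbf m,F}$ with all $m_i\ge2$, and on their products with the $\pi_n$, the operator $L$ acts termwise as
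$$
\mathcal D=\frac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_j+\sum_ix_ib(x_i)\partial_i.
$$

*Step 3: proof of (a).* We have $0\le\Gamma_{jj}=a(0)x_j+O(x_j^2)$. Hence (11), Fatou's lemma and the hypothesis give $a(0)=0$ almost surely, and we may drop this term. Then $\mathcal D$ is an operator in the $D_i=x_i\partial_i$ with polynomial coefficients. It never lowers an exponent, so its identification with $L$ can be iterated. Setting $x_j=0$ for $j>k$ restricts it to an operator on $\mathbb R[x_1,\dots,x_k]$ of the form
$$
\mathcal D_k=\sum_{\mathbf v\ge\mathbf 0}x^{\mathbf v}Q_{\mathbf v}(D_1,\dots,D_k),
$$
where the sum is finite and the $Q_{\mathbf v}$ are polynomials.

Let all $m_i\ge2$. Since $F$ is arbitrary in (10), the polynomial $\chi_{\mathbf m}(\mathcal D)x^{\mathbf m}$ in $x_1,\dots,x_k,\pi_2,\pi_3,\dots$ vanishes almost surely. By continuity and full support it vanishes on $\Omega_0$. Hence $\chi_{\mathbf m}(\mathcal D_k)x^{\mathbf m}=0$.

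Let $\mathbf v$ be lexicographically largest with $Q_{\mathbf v}\ne0$, and suppose $\mathbf v\ne\mathbf 0$. Choose $\mathbf m$, with entries at least $2$, such that $Q_{\mathbf v}(\mathbf m)\ne0$. The polynomial $j\mapsto Q_{\mathbf v}(\mathbf m+j\mathbf v)$ has finitely many zeros. After adding a multiple of $\mathbf v$ to $\mathbf m$, it has none with $j\ge0$. Then $\mathcal D_k^nx^{\mathbf m}$ has leading monomial $x^{\mathbf m+n\mathbf v}$ for every $n$. These polynomials are linearly independent, which is a contradiction.

So every monomial is an eigenfunction of $\mathcal D_k$. Since $x_1,\pi_2,\dots,\pi_k$ are algebraically independent in $k$ variables, taking $k$ large gives $\mathcal Dx_1^2=\kappa x_1^2$ for a constant $\kappa$. That is, $Lg_{(2),f}=\kappa g_{(2),f}$. Stationarity with $f=1$ forces $\kappa=0$. Thus $T_tg_{(2),f}=g_{(2),f}$, and
$$
\mathbb E\big[g_{(2),f}(X_t)-g_{(2),f}(X_0)\big]^2=0.
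$$
The measure $\sum_jx_j^2\delta_{Y_j}$ determines $x$, so $X$ is constant.

*Step 4: proof of (b).* The bound on degrees makes $b$ and $c$ real constants, and $a(u)=a_0+a_1u$ with real coefficients. Stationarity applied to $g_{(n),1}$ and $g_{(n,n),1}$ gives, for $n\ge2$,
$$
\begin{aligned}
(n-1)\big[a_0M(n-1)+(a_1-c)M(n)\big]+2bM(n)&=0,\\
(n-1)\big[a_0M(n-1,n)+(a_1-c)M(n,n)\big]+(2b-cn)M(n,n)&=0.
\end{aligned}
$$
By full support, these moments concentrate as $n\to\infty$ at $x_i=1$ and at $x_i=x_j=1/2$ respectively. So $M(n-1)/M(n)\to1$ and $M(n-1,n)/M(n,n)\to2$. This gives $a_0+a_1=c$ and $2a_0+a_1=2c$, that is, $a_1=0$ and $c=a_0$. Also $a_0\ge0$, because $\Gamma_{jj}\ge0$.

Conservation of mass gives $B_x(\mathcal Y)=0$ and $\Gamma_x(\cdot\times\mathcal Y)=0$. Hence $b_0=-b$, and the terms in $r$ and $r_0$ vanish. The first equation with $n=2$ now reads $-2b=a_0\theta$, where $\theta=1/M(2)-1>0$.

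If $a_0=0$, then $L$ vanishes on all moments and $X$ is constant. Otherwise $L$ is $a_0$ times the FV generator with parameter $\theta P_0$. Its martingale problem is well posed, and its unique stationary law $\mathrm{DP}(\theta P_0)$ is reversible (Ethier and Kurtz, 1993). This proves (b). ∎

### 4.2 A discrete time signal

Let again $\Pi=\mathrm{PY}(\alpha,\theta)$, and put $\rho_n=(1-\alpha)n/(n-\alpha)\in(0,1]$. Define a kernel $R_N$ in three steps:

1. Draw $N$ observations from the current state.
2. Keep each distinct value of multiplicity $n$ with probability $\rho_n$, independently, and replace it by a star otherwise.
3. Draw the new state from the corresponding Pitman–Yor posterior.

Put $R^{(t)}=\sum_Nd_{\infty,N}(t)R_N$, where $d_{\infty,N}=\lim_{n\to\infty}d_{n,N}$. For $\alpha=0$ this is the FV transition function (Ethier and Griffiths, 1993). For $\alpha>0$ it moves the ranked masses by the transition function of Petrov's diffusion (Griffiths et al., 2021). The kernels $R^{(t_n-t_{n-1})}$ define a signal on the sampling times.

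**Theorem 4.3.** *The kernel $R^{(t)}$ is reversible with respect to $\Pi$. For integer $\mathbf m$, the law $\Pi_{\mathbf m,\mathbf y}R^{(t)}$ is a finite mixture of posteriors $\Pi_{\mathbf n,\mathbf y^T}$ with $\mathbf n\le\mathbf m$. If $\theta>0$, then*
$$
\Pi_{\mathbf m,\mathbf y}R^{(t)}=\sum_{\mathbf 0\le\mathbf n\le\mathbf m}p_{\mathbf m,\mathbf n}(t)\,\mathbb E\,\Pi_{\mathbf n,\mathbf y^T},
$$
*where $T$ contains each $i\in S$ with $n_i>0$ independently with probability $\rho_{n_i}(1-\alpha/m_i)$.*

*Proof.* Under $\Pi$, the old and new states are independent and identically distributed given the multiplicities and the kept values. This gives reversibility.

Represent a configuration by the monomial $\prod_i\xi_{n_i}^{y_i}$ in commuting variables, where $\xi^y_n$ has degree $n$. Put
$$
A=1+\sum_{n\ge1}\frac{(-\alpha)_n}{n!}\xi_n^*,\qquad U_l^y=\sum_{n\ge l}\frac{(l-\alpha)_{n-l}}{(n-l)!}\xi_n^y\quad(l\ge1).
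$$
For $\alpha=0$, read $A^{-\theta/\alpha}$ as $\exp(\theta\sum_n\xi_n^*/n)$. By the urn scheme (5), the law of the configuration drawn by $R_N$ from $\Pi_{\mathbf m,\mathbf y}$ is $N!/(\theta+|\mathbf m|)_N$ times the degree $N$ part of
$$
A^{-\theta/\alpha-k}\prod_{i=1}^k\Big(1+\sum_{n\ge1}\frac{(m_i-\alpha)_n}{n!}\big[\xi_n^*+\rho_n(\xi_n^{y_i}-\xi_n^*)\big]\Big).
$$
The $i$th factor equals
$$
A+\sum_{l=1}^{m_i}\binom{m_i}l\Big[U_l^*+\rho_l\Big(1-\frac\alpha{m_i}\Big)(U_l^{y_i}-U_l^*)\Big].
$$
For the coefficient of $\xi_n^*$ this is (1) with $a=-\alpha$. For the coefficient of $\xi_n^{y_i}-\xi_n^*$ it is (1) with $(m,n,a)$ replaced by $(m_i-1,n-1,2-\alpha)$, after using $(l-\alpha)_{n-l}(n-\alpha)=(l-\alpha)(l+1-\alpha)_{n-l}$.

Expanding the product gives terms $A^{-\theta/\alpha-k'}\prod_{i:n_i>0}U_{n_i}^{y_i'}$, where $k'$ counts the nonzero $n_i$. The degree $N$ part of such a term is $(\theta+|\mathbf n|)_{N-|\mathbf n|}/(N-|\mathbf n|)!$ times the law of the urn grown from $(\mathbf n,\mathbf y')$ to size $N$. Averaging the posterior over this growth returns $\Pi_{\mathbf n,\mathbf y'}$. Therefore
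$$
\Pi_{\mathbf m,\mathbf y}R_N=\sum_{\mathbf 0\le\mathbf n\le\mathbf m}\frac{N_{[|\mathbf n|]}\,(\theta+|\mathbf n|)_{|\mathbf m|-|\mathbf n|}}{(\theta+N)_{|\mathbf m|}}\prod_i\binom{m_i}{n_i}\;\mathbb E\,\Pi_{\mathbf n,\mathbf y^T}.
$$
These weights do not involve $\alpha$. For $\theta>0$, comparison with (3) at $\alpha=0$, where the components are linearly independent, shows that their average over $N$ is $p_{\mathbf m,\mathbf n}(t)$.

For $\theta\le0$ only $N\ge1$ occurs. The only weight that can be negative is that of $\mathbf n=\mathbf 0$, which is $\theta\kappa$ with $\kappa=(\theta+1)_{|\mathbf m|-1}/(\theta+N)_{|\mathbf m|}$. An anonymous singleton also gives the law $\Pi$, and it has weight at least $N\alpha\kappa$. Since $\theta+\alpha>0$, the total weight of $\Pi$ is positive. ∎

By (5), all filtering distributions of this signal are finite mixtures of Pitman–Yor posteriors.

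## 5 Interpretations and concluding remarks

The death process that governs the Dirichlet filter also governs the Pitman–Yor filter. The discount enters through the values that a multiplicity may take. An anonymous entry moves on the integers and disappears at $0$, while a labelled entry moves on $\alpha+\mathbb N$ and its label is lost at $\alpha$. A newly observed value has to be converted from the first set to the second, and this conversion is the only source of infinite sums. At $\alpha=0$ no conversion is needed, which explains why the filter of PRS is finite.

Three limitations should be noted. The explicit coefficients in (9) are signed, and the nonnegative weights of Theorem 3.4(ii) are obtained by compactness, without a closed form. The finite filter of Theorem 4.3 relabels a large atom with probability close to $\alpha$ even over a short interval, so for $\alpha>0$ the kernels $R^{(t)}$ do not form a semigroup. Finally, we have not treated atomic base measures or the Dawson–Watanabe model of PRS.

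## Appendix

**Lemma A.1.** *For admissible $\mathbf m$, the process $g_{\mathbf m}(Z_t)-\int_0^t\mathcal Bg_{\mathbf m}(Z_u)du$ is a continuous local martingale until $|Z|$ hits zero.*

*Proof.* Let first $\theta\ge0$ and $\tau=t/2$. For $m$ in $\mathbb N$ or in $\alpha+\mathbb N$, put
$$
q_m(b)=\sum_{j\ge0:\ m-j\ge1}\binom mj(m-j-\alpha)_j\,\tau^jb^{m-j}.
$$
If $m\in\alpha+\mathbb N$, then $\zeta^m$ has drift $\frac12m(m-1-\alpha)\zeta^{m-1}$, which vanishes for $m=1+\alpha$. All moments of $\zeta$ are locally bounded in time, so induction gives $\mathbb E_b\zeta_t^m=q_m(b)$.

For the anonymous entries, take commuting variables $u_i$ with $u_i^2=0$. For a measure $z$ with masses $z_j$, put
$$
\Phi(z)=\prod_j\Big(1+\sum_{i\notin S}u_iz_j^{m_i}\Big),\qquad A=1+\sum_{i\notin S}u_i\tau^{m_i}(-\alpha)_{m_i}.
$$
The coefficient of $\prod_iu_i$ in $\Phi$ is the sum over distinct atoms that appears in $g_{\mathbf m}$. By (6) and the gamma moments, $\mathbb E\Phi(H_a)=A^{-a/\alpha}$. By (P3) and (1), the mean of $\Phi$ on the contribution of an atom of mass $b$ is
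$$
A^{-1}\,\mathbb E\Big[1+\sum_{i\notin S}u_i\tau^{m_i}(K-\alpha)_{m_i}\Big]=1+A^{-1}\sum_{i\notin S}u_iq_{m_i}(b).
$$
The case $K=0$ is included, since the bracket then equals $A$.

A surviving labelled atom comes with an independent copy of $H_\alpha$, which gives a factor $A^{-1}$. Hence $\mathbb E_zg_{\mathbf m}(Z_t)$ is the coefficient of $\prod_iu_i$ in
$$
A^{-\theta/\alpha-|S|}\prod_{i\in S}q_{m_i}(z(y_i))\prod_j\Big(1+A^{-1}\sum_{i\notin S}u_iq_{m_i}(z_j')\Big),
$$
where $z'$ lists the other masses. This coefficient is
$$
\prod_{i\in S}q_{m_i}(z(y_i))\sum_{I\subset S^c}\ \prod_{h=k-|I|}^{k-1}(\theta+h\alpha)\prod_{i\in I}\tau^{m_i}(1-\alpha)_{m_i-1}\sum_{(j_i)\ \mathrm{distinct}}\ \prod_{i\in S^c\setminus I}q_{m_i}(z'_{j_i}).
$$
It is a polynomial in $\tau$ whose coefficients lie in the span of the $g_{\mathbf n}$, $\mathbf n\in G(\mathbf m)$. Its linear term is $2\tau\mathcal Bg_{\mathbf m}$. The semigroup of $Z$ therefore acts on this finite dimensional span as $e^{t\mathcal B}$, which gives the martingale property. Continuity follows from that of $Z$ in total variation.

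Now let $\theta<0$. On each interval in (P4), write $Z=\zeta\delta_v+Z'$ and apply the first part to $Z'$, which has parameter $\theta+\alpha$. Let $\mathbf m^{(i)}$ be $\mathbf m$ without entry $i$.

If $v=y_i$ with $i\in S$, then $g_{\mathbf m}(Z)=\zeta^{m_i}g_{\mathbf m^{(i)}}(Z')$. The product rule gives the drift (7), because $(\theta+\alpha)+(k-2)\alpha=\theta+(k-1)\alpha$. Otherwise
$$
g_{\mathbf m}(Z)=g_{\mathbf m}(Z')+\sum_{i\notin S}\zeta^{m_i}g_{\mathbf m^{(i)}}(Z').
$$
For an anonymous singleton $i$, twice the drift contains $g_{\mathbf m^{(i)}}(Z')$ with coefficient $\theta+k\alpha$ from the first term and $-\alpha$ from the drift of $\zeta$. These add up to $\gamma_i$. All other coefficients agree with (7) as in the previous case. ∎

The next proof uses the standard device of continuation from the finite dimensional case $\alpha<0$.

**Lemma A.2.** *For admissible $\mathbf m,\mathbf l$ with the same $s$ labels, $\mu_s(g_{\mathbf m}\mathcal Ag_{\mathbf l})=\mu_s(g_{\mathbf l}\mathcal Ag_{\mathbf m})$.*

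*Proof.* A product of two functions $g$ is a sum of functions $g_{\mathbf r}$, indexed by the partial matchings of their anonymous entries. Both sides are thus finite combinations of the numbers (6). Keep fixed the anonymous multiplicities and the integers $m_i-\alpha$, $l_i-\alpha$ for $i\le s$. After division by
$$
\frac{\Gamma(\theta+1)\,\Gamma(2+\alpha)^s}{\Gamma(\theta+1+2s(1+\alpha))\,\Gamma(1-\alpha)^s},
$$
both sides are rational functions of $(\alpha,\theta)$. It therefore suffices to prove the identity for $\alpha=-a\in(-1,0)$ and $\theta=Ja$, with $J$ any large integer.

In that case (6) equals $J_{[s]}\mathbb E\,g_{\mathbf m}(V)$, where $V\sim\mathrm{Dir}(a,\dots,a)$ has $J$ coordinates, the first $s$ of them labelled. Also, (7) is the action of the Wright–Fisher generator with all parameters equal to $a$. For the monomials $V^{\mathbf b}$ and $V^{\mathbf c}$ that occur, the Dirichlet integral gives
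$$
2\,\mathbb E[V^{\mathbf b}\mathcal AV^{\mathbf c}]=\mathbb E[V^{\mathbf b+\mathbf c}]\Big(|\mathbf b||\mathbf c|-(\theta+|\mathbf b|+|\mathbf c|-1)\sum_i\frac{b_ic_i}{a+b_i+c_i-1}\Big),
$$
which is symmetric in $\mathbf b$ and $\mathbf c$. ∎

**Lemma A.3.** *For admissible $\mathbf m$ and $N\ge2$,*
$$
\sum_{\mathbf n\in G(\mathbf m):\,|\mathbf n|\ge N}p_{\mathbf m,\mathbf n}(t)\le\exp\big(N+|\theta|+1-\lambda_Nt/2\big).
$$

*Proof.* The sum is at most $\mathbb P(\sum_{j\ge0}E_j/\lambda_{N+j}>t)$, where the $E_j$ are independent standard exponentials. Chernoff's bound with parameter $\lambda_N/2$ gives at most $\exp(-\lambda_Nt/2+\sum_j\lambda_N/\lambda_{N+j})$. With $C=N+|\theta|$, we have $\lambda_N/\lambda_{N+j}\le C^2/(C+j)^2$, and these terms sum to at most $1+C$. ∎

**Lemma A.4.** *Let $T_t$ be a linear semigroup with continuous orbits on a Hausdorff topological vector space of countable dimension. Then every orbit spans a finite dimensional space.*

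*Proof.* Fix $\xi$ and $\delta>0$. Finite dimensional subspaces are closed, so by Baire's theorem $T_t\xi$ stays in one of them on some interval $[a,a+\varepsilon]\subset(0,\delta)$. For small $\varepsilon$, the span of $\{T_t\xi:a\le t\le a+\varepsilon\}$ does not depend on $\varepsilon$. It is therefore invariant, and equals $V_a=\mathrm{span}\{T_t\xi:t\ge a\}$.

On a finite dimensional invariant space, $T_t$ is a matrix exponential and hence invertible. For two such points $a'<a$, we get $V_a=T_{a-a'}V_{a'}=V_{a'}$. Letting $a'\to0$ shows that $V_a$ contains the whole orbit. ∎
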